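\documentclass[11pt]{amsart}
\usepackage{amssymb,booktabs,array}
\usepackage[shortlabels]{enumitem}

\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\pp}{\mathfrak p}
\newcommand{\Lb}{\overline L}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}

\title{Hecke Eigenform Product Identities on Shimura Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a Shimura curve carries only finitely many identities $h=fg$ among Hecke eigenforms, counted by their weights and eigenvalues. This extends the finiteness theorem of Duke and Ghate to congruence groups without cusps, and to elliptic eigenforms away from an arbitrary level. More precisely, if $f$, $g$ and $fg$ are eigenforms at a single good prime of norm $p$, then their weights are bounded in terms of $p$ alone, independently of the base field, the quaternion algebra and the level. The proof uses the Hecke correspondence on two supersingular discs, a $p$-adic Wronskian inequality, and semistability of filtered vector spaces. As an application, any two eigenforms of large total weight on a compact Shimura curve over $\Q$ give at least two nonzero central triple product $L$-values.
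\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statements of the main theorems}

Are product identities among Hecke eigenforms still rare when there is no Fourier expansion? On $\SL_2(\Z)$ there are exactly 16 of them, by the theorem of Duke \cite{Duke} and Ghate \cite{Ghate00}. Johnson \cite{Johnson} showed that 61 identities account for all groups $\Gamma_1(N)$ and all weights at least two, provided that the forms are also eigenvectors at the primes dividing $N$. Eigenforms away from the level, which include combinations of oldforms, were treated by Ghate \cite{Ghate02} for squarefree level and weights at least three, and by Emmons \cite{Emmons} for prime level.

For Hilbert modular forms of full level, Joshi--Zhang \cite{JZ} and You--Zhang \cite{YZ} proved finiteness in each fixed degree. Hao--Qin--Zhou \cite{HQZ} and Li \cite{Li} found the complete list over real quadratic fields of narrow class number one. All of these arguments need a cusp, since they unfold an Eisenstein series or compare the first Fourier coefficients. On a compact Shimura curve neither step is available. Both factors are cuspidal, and the pairing of their product with an eigenform is governed by a central $L$-value, which may vanish. We know of no earlier finiteness theorem for these curves.

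Here we treat all Shimura curves, including the modular curves. Let $B$ be a quaternion algebra over a totally real field $F$, split at exactly one real place, and let $X$ be a connected Shimura curve attached to $B$, of any level. Weights are positive integers, assumed even when $F\ne\Q$. A \emph{Hecke eigenform} is a nonzero holomorphic form which is an eigenform at every good prime. Good primes are defined in Section~\ref{sec:curves}. For $F=\Q$, discriminant $D\geq1$ and level $\Gamma_0(N)$ or $\Gamma_1(N)$, they are the primes not dividing $DN$.

The first theorem answers the opening question.

\begin{maintheorem}\label{thm:finite}
On every Shimura curve $X$, only finitely many weights and systems of Hecke eigenvalues occur in identities $h=fg$ among Hecke eigenforms. In particular, for $F=\Q$ and fixed $D$ and $N$, there are up to scalars only finitely many such identities among newforms of level dividing $N$.
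\end{maintheorem}

We deduce it from a uniform statement which involves only one prime.

\begin{maintheorem}\label{thm:uniform}
For every prime number $p$ there is a constant $K(p)$ with the following property. Let $X$ be a Shimura curve over any totally real field, and let $\pp\mid p$ be a good prime for $X$. If $f$ and $g$ are forms of weights $k,\ell\geq1$ on $X$, and $f$, $g$ and $fg$ are eigenforms at $\pp$, then
\[
k+\ell\leq K(p).
\]
\end{maintheorem}

For example, one constant bounds the weights of all identities among elliptic eigenforms away from $N$ on $\Gamma_1(N)$, as $N$ runs over the odd integers. The proof is by contradiction. It gives no value for $K(p)$, and hence no list of the identities.

Theorem~\ref{thm:uniform} also has a consequence for central values.

\begin{maintheorem}\label{thm:central}
Let $F=\Q$ and $D>1$, and let $f,g$ be Hecke eigenforms of level $\Gamma_1(N)$ and weights $k,\ell$. Suppose that $k+\ell>K(p)$ for some prime $p\nmid DN$. Then
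\[
L(1/2,\pi_f\times\pi_g\times\widetilde\pi)\ne0
\]
for at least two distinct automorphic representations $\pi$ of $B^\times$ generated by eigenforms of weight $k+\ell$ and level $\Gamma_1(N)$.
\end{maintheorem}

Table~\ref{tab:results} places these results beside the earlier ones for curves.

\begin{table}[htbp]
\small
\caption{Eigenform products on modular and Shimura curves.}\label{tab:results}
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{0.36\textwidth}>{\raggedright\arraybackslash}p{0.27\textwidth}>{\raggedright\arraybackslash}p{0.29\textwidth}@{}}
\toprule
\textbf{Range}&\textbf{Conclusion}&\textbf{Method}\\
\midrule
$\SL_2(\Z)$&16 identities&Rankin--Selberg \cite{Duke,Ghate00}\\
\addlinespace
$\Gamma_1(N)$, all primes, $k,\ell\geq2$&61 identities&Fourier coefficients \cite{Johnson}\\
\addlinespace
$\Gamma_1(N)$, one prime $p\nmid N$&$k+\ell\leq K(p)$&Supersingular discs; Theorem~\ref{thm:uniform}\\
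\addlinespace
Compact curves, one good prime $\pp\mid p$&$k+\ell\leq K(p)$&Supersingular discs; Theorem~\ref{thm:uniform}\\
\bottomrule
\end{tabular}
\end{table}

As in \cite{Johnson,JZ}, we compare the Hecke relations of $f$, $g$ and $fg$, but we do so near a supersingular point instead of a cusp. The relation for $fg$ is a bilinear relation between the $p+1$ Hecke translates of $f$ and those of $g$. In large weight, we show that this relation forces others, and that together they cannot hold in an integral domain. Two of the tools are borrowed from Diophantine approximation. The Wronskian inequality follows the pattern of Cartan \cite{Cartan} and Brownawell--Masser \cite{BM}. The semistability of spaces with several filtrations comes from Faltings--W\"ustholz \cite{FW}, and its description by Hermitian operators from Totaro \cite{Totaro} and Klyachko \cite{Klyachko}.

Section~\ref{sec:prelim} collects the notation and background. Section~\ref{sec:reduction} reduces Theorem~\ref{thm:uniform} to a problem about four power series. Sections~\ref{sec:valuations} and~\ref{sec:large} determine the growth of the Hecke translates of an eigenform of large weight. Section~\ref{sec:products} proves Theorems~\ref{thm:finite} and~\ref{thm:uniform}, treating weights of different orders before comparable weights. Section~\ref{sec:central} proves Theorem~\ref{thm:central}.

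\section{Preliminaries}\label{sec:prelim}

This section defines the curves, describes the local Hecke correspondence, and proves two lemmas of linear algebra. The prime $p$ is fixed throughout. The indices $i,j$ run over $\mathbb P^1(\Fp)$, which we number $0,\dots,p$, and
\[
r_0=\frac p{p+1},\qquad r_1=\frac1{p+1}.
\]

\subsection{Shimura curves and Hecke operators}\label{sec:curves}

Let $\mathbb A_f$ be the ring of finite adeles of $F$. For a compact open subgroup $U\subset B^\times(\mathbb A_f)$, put
\[
X_U=B^\times\backslash\bigl((\C\smallsetminus\mathbb R)\times B^\times(\mathbb A_f)\bigr)/U,
\]
with the cusps added if $B=M_2(\Q)$. A Shimura curve is a connected component $X$ of some $X_U$. A form on $X$ is a holomorphic modular form for the corresponding Fuchsian group.

A prime $\pp\mid p$ of $F$ is \emph{good} for $X$ if $F_\pp=\Q_p$, the algebra $B$ is split at $\pp$, the level is $U=\GL_2(\Z_p)U^\pp$, and the Hecke correspondence $T_\pp$ preserves $X$. The components of $X_U$ are indexed by the finite group $F^\times_+\backslash\mathbb A_f^\times/\operatorname{Nrd}(U)$, and the last condition says that a uniformizer at $\pp$ is trivial in this group. By Chebotarev's theorem, every $X$ has infinitely many good primes. An \emph{eigenform at} $\pp$ is a nonzero eigenvector of $T_\pp$ and of the central operator $S_\pp$.

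\subsection{The Lubin--Tate disc}\label{sec:LT}

Let $W=W(\overline{\mathbb F}_p)$, and let $\Lb$ be an algebraic closure of $W[1/p]$, with valuation $v(p)=1$. Put $\mathcal R=W[[a]]\otimes_W\Lb$. For a nonzero series $f=\sum c_na^n\in\mathcal R$ and $r\geq0$, set
\[
u_f(r)=\min_n\,(v(c_n)+nr),\qquad N(f)=\min\{n:v(c_n)=u_f(0)\}.
\]
The function $u_f$ is concave and nondecreasing, with slope $N(f)$ near zero. Also $N(fg)=N(f)+N(g)$. We call $f$ \emph{normalized} if $u_f(0)=0$.

Let $\mathcal F$ be the Honda formal group over $\Fp$ with $[p](T)=T^{p^2}$, and let $\mathcal F_a$ be its universal deformation over $W[[a]]$ \cite{LT}. We choose the coordinate $T$ so that $[\zeta](T)=\zeta T$ for $\zeta\in\mu_{p-1}$. Homomorphisms between deformations then involve only exponents congruent to $1$ modulo $p-1$. We choose the parameter $a$ so that
\[
[p](T)\equiv pT+aT^p\pmod{T^{p+1}}.
\]

Let $A$ be the ring classifying Drinfeld bases of $\mathcal F_a[p]$. It is finite and flat over $W[[a]]$, and it is a regular local ring whose maximal ideal is generated by the universal basis $\xi,\eta$ \cite[\S4]{Drinfeld}, \cite[Chapter~5]{KM}. The group $\GL_2(\Fp)$ acts on $A$ over $W[[a]]$. Each line $i$ in $\Fp^2$ determines a subgroup of order $p$. By \cite{Lubin} and universality, there are a unique $a_i\in A$ and a unique isogeny $\mathcal F_a\to\mathcal F_{a_i}$ which has this kernel and reduces to $T^p$. Let $d_i$ be its linear coefficient.

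\begin{lemma}\label{lem:LT}
There are $Z_0,\dots,Z_p\in W[[\xi,\eta]]$, without constant term and with pairwise independent linear parts modulo $p$, such that the following hold. Put $P=Z_0\cdots Z_p$.
\begin{enumerate}[(a)]
\item $A=W[\varpi][[\xi,\eta]]/(P-\varpi)$, where $\varpi^{p-1}=p$.
\item $\SL_2(\Fp)$ fixes $a$ and $\varpi$, and permutes the pairs $(a_i,d_i)$ doubly transitively.
\item $d_i$ is a unit multiple of $Z_i^{p-1}$. There are $d_i'\in A$ and $\epsilon_i,\epsilon_i'\in A^\times$ with
\[
d_id_i'=p,\qquad a=\epsilon_id_i'+\epsilon_i'd_i^p,\qquad a_i=\epsilon_i'd_i+\epsilon_i(d_i')^p.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a nonzero vector $(b,c)$ on the line $i$. Lift the torsion point $[b]\xi+_{\mathcal F_a}[c]\eta$ to a series $Z_i$ with linear part $b\xi+c\eta$. The other nonzero points on this line are unit multiples of $Z_i$. The product of all nonzero $p$-torsion points is a unit multiple of $p$, by the definition of a Drinfeld basis. Units of $W[[\xi,\eta]]$ have $(p-1)$-th roots, so after multiplying $Z_0$ by a unit we have $P^{p-1}=p$ in $A$. The ring $W[[\xi,\eta]]/(P^{p-1}-p)$ is regular of dimension two and surjects onto $A$, so it equals $A$. This proves (a), with $\varpi$ the image of $P$.

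An element of order $p$ in $\SL_2(\Fp)$ multiplies $\varpi$ by a root of unity whose order divides both $p$ and $p-1$. Such elements generate the group, so $\varpi$ is fixed. The rest of (b) follows from the uniqueness of the isogenies.

Up to a change of coordinate on its target, the $i$-th isogeny is the product of $T+_{\mathcal F_a}x$ over the points $x$ of its kernel. This gives the first assertion of (c). Write the isogeny and its dual as $d_iT+\epsilon_iT^p+\cdots$ and $d_i'T+\epsilon_i'T^p+\cdots$. Both reduce to $T^p$, so $\epsilon_i$ and $\epsilon_i'$ are units. Their composite in either order is $[p]$. Comparing the coefficients of $T$ and $T^p$ gives the three formulas.
\end{proof}

For $f\in\mathcal R$, define the local Hecke operator by
\[
T_kf=\sum_{i=0}^p d_i^k\,f(a_i).
\]
An \emph{eigenpair of weight $k$} is a pair of nonzero series $f_0,f_1\in\mathcal R$ with $T_kf_1\in\Lb f_0(a)$ and $T_kf_0\in\Lb f_1(a)$. This condition is unchanged if $f_0$ and $f_1$ are multiplied by independent nonzero scalars.

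\subsection{Filtered vector spaces}\label{sec:filtered}

A \emph{filtered space} is a finite-dimensional complex vector space $V$ with functions $\delta_0,\dots,\delta_p:V\to\mathbb R\cup\{-\infty\}$, such that each set $\{\delta_i\leq t\}$ is a subspace and only $0$ has value $-\infty$. Its degree is
\[
\deg V=\sum_i\sum_{t\in\mathbb R}t\,\dim\bigl(\{\delta_i\leq t\}/\{\delta_i<t\}\bigr).
\]
The inner sum is the minimum of $\sum_n\delta_i(x_n)$ over all bases $(x_n)$. A basis attaining it is called adapted to $\delta_i$.

Subspaces are filtered by restriction, and quotients by the minimum over a coset. In a tensor product, $\{\delta_i\leq t\}$ is spanned by the $x\otimes y$ with $\delta_i(x)+\delta_i(y)\leq t$. We have $\deg V=\deg S+\deg(V/S)$. A linear bijection which increases no $\delta_i$ does not increase the degree, and it preserves the degree only if it preserves every $\delta_i$. Consequently, if $S,H\subset V$ and $\overline S$ is the image of $S$ in $V/H$, then
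\begin{equation}\label{eq:extension}
\deg S\geq\deg(S\cap H)+\deg\overline S.
\end{equation}
If equality holds, then for each $i$ every vector of $\overline S$ has a lift to $S$ with the same value of $\delta_i$.

We call $V$ \emph{unitary} if it has an inner product and self-adjoint operators $M_i$ with $\sum_iM_i=0$, such that $\delta_i(x)$ is the largest eigenvalue of $M_i$ occurring in $x$. A tensor product of unitary spaces is unitary, with operators $M_i\otimes1+1\otimes M_i'$.

\begin{lemma}\label{lem:unitary}
Every subspace $S$ of a unitary space satisfies $\deg S\geq0$. If $\deg S=0$, then $S$ is stable under every $M_i$.
\end{lemma}

\begin{proof}
Choose an orthonormal basis $(x_n)$ of $S$ adapted to $\delta_i$. Then $\delta_i(x_n)\geq\langle M_ix_n,x_n\rangle$, with equality only if $x_n$ is an eigenvector. The sum of the right-hand sides is $\operatorname{tr}(\Pi M_i)$, where $\Pi$ is the orthogonal projection onto $S$. These traces add up to zero.
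\end{proof}

The following model will describe the translates of an eigenform. Let $t\in\C^{p+1}$ be the unit vector in the direction of $(1,\dots,1)$. Let $s_i$ be the normalized projection of the $i$-th coordinate vector to $t^\perp$. Thus $\sum s_i=0$, and $\langle s_i,s_j\rangle=-1/p$ for $i\ne j$.

\begin{lemma}\label{lem:model}
Let $\alpha,\beta,\gamma$ be real numbers with
\begin{equation}\label{eq:slopes}
\gamma<0\leq\beta\leq\alpha,\qquad(p-1)\alpha+\beta+\gamma=0.
\end{equation}
Define $\theta\in[0,\pi/4)$ by $\tan^2\theta=-\beta/\gamma$, and put
\[
e_i=\cos\theta\,s_i+\sin\theta\,t,\qquad \hat e_i=-\sin\theta\,s_i+\cos\theta\,t.
\]
Let $M_i$ act by $\gamma$ on $e_i$, by $\beta$ on $\hat e_i$, and by $\alpha$ on $\{s_i,t\}^\perp$. Then $\sum M_i=0$. If $\beta=\alpha$, the $e_i$ are orthonormal and $M_ie_j=\alpha e_j$ for $j\ne i$.
\end{lemma}

\begin{proof}
The conditions force $\alpha>0$, so $-\gamma>\beta$ and $\theta$ exists. The sum $\sum M_i$ commutes with permutations of the coordinates. It is therefore scalar on $\C t$ and on $t^\perp$. The first scalar vanishes because $\gamma\sin^2\theta+\beta\cos^2\theta=0$, and the second because each $M_i$ has trace zero. If $\beta=\alpha$, then $\tan^2\theta=1/p$, which gives $\langle e_i,e_j\rangle=0$ for $i\ne j$.
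\end{proof}

\section{Reduction to two supersingular discs}\label{sec:reduction}

The global geometry enters only through the next proposition. Its conclusion does not mention $F$, $B$ or the level, and this is the source of the uniformity in Theorem~\ref{thm:uniform}.

\begin{proposition}\label{prop:reduction}
Let $f$ and $g$ satisfy the hypotheses of Theorem~\ref{thm:uniform}. Then there are eigenpairs $(f_0,f_1)$ and $(g_0,g_1)$ of weights $k$ and $\ell$, consisting of normalized series, such that
\begin{gather}
T_{k+\ell}(f_1g_1)\in\Lb f_0g_0,\label{eq:local-product}\\
N(f_0)+N(f_1)+N(g_0)+N(g_1)\leq\frac{2(k+\ell)}{p-1}.\label{eq:zeros}
\end{gather}
\end{proposition}

\begin{proof}
Make $U^\pp$ sufficiently small, and replace $X$ by its full preimage. This is a union of components, stable under $T_\pp$ and $S_\pp$, and neither form vanishes identically on any of them. Fix an isomorphism $\C\simeq\overline\Q_p\subset\Lb$ under which the split real place induces $\pp$.

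We use the standard description of the integral model. See \cite{Katz,KM} for modular curves, \cite{Buzzard} for the other curves over $\Q$, and \cite{Carayol1,Carayol2} for $F\ne\Q$. The curve has a smooth proper model over $W$, whose special fibre has a finite nonempty set $\Sigma$ of supersingular points. An isomorphism between $\mathcal F$ and the formal group at $s\in\Sigma$ identifies the completed local ring at $s$ with $W[[a]]$. The correspondence $T_\pp$ induces a permutation $\sigma$ of $\Sigma$, given by dividing by the kernel of Frobenius. With the Frobenius twist of the chosen isomorphism at $\sigma s$, the correspondence is $a\mapsto(a_0,\dots,a_p)$. The square of Frobenius on $\mathcal F$ is $[p]$. Hence $S_\pp^{\pm1}$ carries $s$ to $\sigma^2s$, and is the identity in the resulting coordinates.

First suppose that $F=\Q$. A form of weight $k$ is a section of $\omega^k$, where $\omega$ is the Hodge line bundle. Near $s$, write $f=f_s(a)(dT)^k$. The $i$-th isogeny multiplies $dT$ at the origin by $d_i$, so
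\begin{equation}\label{eq:local-global}
(T_\pp f)_s=c\,T_kf_{\sigma s},\qquad c\in\Lb^\times.
\end{equation}
The Hasse invariant is a section of $\omega^{p-1}$ on the special fibre which vanishes exactly on $\Sigma$. Its zeros are simple, since it is locally $a$. Hence $\deg\omega^k=k|\Sigma|/(p-1)$.

Next suppose that $F\ne\Q$. A form of even weight $k$ is a section of $\Omega^{k/2}$, and $T_\pp$ is a multiple of pullback followed by trace. The Kodaira--Spencer image of $(dT)^2$ is a generator $\varrho$ of the differentials of $W[[a]]$, and $a_i^*\varrho=c'd_i^2\varrho$ with a nonzero constant $c'$ independent of $i$. This assertion concerns only $\mathcal F_a$, so it follows from the same assertion on a modular curve. Writing $f=f_s(a)\varrho^{k/2}$ again gives \eqref{eq:local-global}. The cover $X_0(\pp)\to X$ is \'etale of degree $p+1$ in characteristic zero. Its special fibre consists of two copies of that of $X$, crossing transversally above $\Sigma$ \cite[\S10]{Jarvis}. Therefore
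\[
(p+1)\chi(\mathcal O_X)=2\chi(\mathcal O_X)-|\Sigma|,
\]
and again $\deg\Omega^{k/2}=k|\Sigma|/(p-1)$.

In both cases $f_{\sigma^2s}$ is proportional to $f_s$, because $f$ is an eigenvector of $S_\pp$. Thus $(f_s,f_{\sigma s})$ is an eigenpair. The same holds for $g$ and for $h=fg$.

On each component, scale $h$ so that it is integral with nonzero reduction. Then $N(h_s)$ is the order of vanishing of the reduction at $s$, and so
\[
\sum_{s\in\Sigma}N(h_s)\leq\frac{(k+\ell)|\Sigma|}{p-1}.
\]
Since $\sigma$ is a permutation, some $s$ satisfies $N(h_s)+N(h_{\sigma s})\leq2(k+\ell)/(p-1)$. Take the expansions of $f$ and $g$ at $s$ and $\sigma s$, and normalize them.
\end{proof}

\section{Valuations of Hecke translates}\label{sec:valuations}

The generic fibre of $A$ consists of an affinoid and $p+1$ annuli, one for each possible canonical subgroup; compare \cite[Chapter~3]{Katz} and \cite{Yoshida}. We derive the facts that we need directly from Lemma~\ref{lem:LT}.

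Embed $W[\varpi]$ in $\Lb$, and choose $\tau\in\Lb$ with $\tau^{p+1}=\varpi$. Put
\[
\mathcal A^+=A\otimes_{W[\varpi]}\mathcal O_{\Lb},\qquad\mathcal A=\mathcal A^+[1/p].
\]
Any finite set of elements is defined over a finite extension of $W[1/p]$ containing $\tau$. We write $\mathcal O$ for its valuation ring and $\mathfrak m$ for the maximal ideal. Let $\mathcal O_{\mathcal E}$ be the $p$-adic completion of $\mathcal O((1/z))$, a discrete valuation ring with residue field $\overline{\mathbb F}_p((1/z))$.

Fix $i$, and let $Z$ be one of the $Z_j$ with $j\ne i$. The substitution $Z_i=Zw$ embeds $W[[\xi,\eta]]=W[[Z,Z_i]]$ in $W[[Z,w]]$. In this ring, every $Z_j$ with $j\ne i$ is a unit multiple of $Z$. Hence $P=Z^{p+1}w'$ for a unit multiple $w'$ of $w$, and $W[[Z,w]]=W[[Z,w']]$. Setting
\[
Z=\tau z,\qquad w'=z^{-(p+1)}
\]
respects the relation $P=\varpi$. It assigns to each $\phi\in\mathcal A$ its \emph{$i$-th expansion} $\sum_{n\in\Z}b_nz^n\in\mathcal O_{\mathcal E}[1/p]$. For $0<r\leq r_0$, define the Gauss valuation
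\[
v_{i,r}(\phi)=\min_n\Bigl(v(b_n)-n\,\frac{r_0-r}{p(p-1)}\Bigr),
\]
with value $\infty$ on the zero series. We have $v_{i,r}(Z)=r/(p(p-1))$ and $v_{i,r}(w')\geq0$. Thus $v_{i,r}$ is nonnegative on $W[[Z,w]]$ and on $\mathcal A^+$, and vanishes on their units.

If the expansion is nonzero, let $n_i(\phi)$ be the largest $n$ for which $v(b_n)$ is minimal. The function $r\mapsto v_{i,r}(\phi)$ is concave and continuous on $(0,r_0]$, with left derivative $n_i(\phi)/(p(p-1))$ at $r_0$.

\begin{lemma}\label{lem:centre}
The valuation $v_*=v_{i,r_0}$ is independent of $i$ and invariant under $\SL_2(\Fp)$. If $v_*(\phi)<\infty$, then
\begin{equation}\label{eq:subharmonic}
\sum_in_i(\phi)\geq0,\qquad\sum_iv_{i,r}(\phi)\leq(p+1)\,v_*(\phi).
\end{equation}
\end{lemma}

\begin{proof}
Put $z_j=\tau^{-1}Z_j(\tau x,\tau y)$, and consider the ring of restricted power series
\[
\mathcal B=\mathcal O\langle x,y\rangle/(z_0\cdots z_p-1).
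\]
It receives $A$ by $\xi\mapsto\tau x$, $\eta\mapsto\tau y$. The action of $\SL_2(\Fp)$ preserves the ideal $(\xi,\eta)$, and therefore extends to $\mathcal B$. The reduction of $\mathcal B$ is the coordinate ring of the curve $\lambda_0\cdots\lambda_p=1$, where $\lambda_j$ is the linear part of $Z_j$ modulo $p$. The projective closure of this plane curve is smooth, hence irreducible. It has one point $\infty_i$ at infinity on each line $\lambda_i=0$.

Since $Z$ divides $\xi$ and $\eta$ in $W[[Z,w]]$, the $i$-th expansion extends to a homomorphism $\mathcal B\to\mathcal O_{\mathcal E}$. Modulo $\mathfrak m$, it is the Laurent expansion at $\infty_i$ in the uniformizer $1/z$, which is injective. Hence $v_{i,r_0}$ measures divisibility by powers of $\mathfrak m$ in $\mathcal B$. This proves the first assertion.

Scale $\phi$ so that $v_*(\phi)=0$. Then $n_i(\phi)$ is the order of the pole of its reduction at $\infty_i$. The reduction has no other poles, so $\sum n_i(\phi)\geq0$. The concave function $\sum_iv_{i,r}(\phi)$ thus has nonnegative left derivative at $r_0$, and is nondecreasing.
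\end{proof}

We next compute these valuations on the terms of the Hecke operator.

\begin{lemma}\label{lem:translates}
Let $f\in\mathcal R$ be normalized, let $k\geq1$, and put $\Phi_j=d_j^kf(a_j)$. For $j\ne i$ and $0<r\leq r_0$, we have
\begin{align}
v_{i,r}(f(a))&=u_f(r),\label{eq:val-f}\\
v_{i,r}(\Phi_j)&=kr/p+u_f(r/p),\label{eq:val-j}\\
v_{i,r}(\Phi_i)&\geq k(1-r)+u_f(\min(1-r,pr)),\label{eq:val-i}\\
v_*(\Phi_i-\Phi_j)&\leq(k+N(f))\,r_1.\label{eq:separation}
\end{align}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:LT}(c), the elements $d_j$ and $d_j'$ have valuations $r/p$ and $1-r/p$. The relation $P=\varpi$ shows that $d_i$ and $d_i'$ have valuations $1-r$ and $r$. For $r<r_0$, the same lemma now gives
\[
v_{i,r}(a)=r,\qquad v_{i,r}(a_j)=r/p,\qquad v_{i,r}(a_i)\geq\min(1-r,pr).
\]
This proves \eqref{eq:val-i}. It proves \eqref{eq:val-f} and \eqref{eq:val-j} whenever a single term attains the minimum in $u_f$, and continuity gives the remaining values of $r$.

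For small $r$, we have $v_{i,r}(\Phi_j)=(k+N(f))r/p<k(1-r)$. Hence $v_{i,r}(\Phi_i-\Phi_j)=(k+N(f))r/p$ for small $r$. By concavity this linear function is an upper bound up to $r_0$, which proves \eqref{eq:separation}.
\end{proof}

The derivation $\partial=P_\xi\partial_\eta-P_\eta\partial_\xi$ kills $P$, so it acts on $\mathcal A^+$ and $\mathcal A$. The last lemma of this section limits the cancellation in a Wronskian.

\begin{lemma}\label{lem:derivation}
We have $v_{i,r}(\partial\phi)\geq v_{i,r}(\phi)$. If $v_*(\phi)$ and $v_*(\psi)$ are finite and $n=n_0(\psi)-n_0(\phi)\ne0$, then
\[
v_*(\phi\,\partial\psi-\psi\,\partial\phi)\leq v_*(\phi)+v_*(\psi)+r_1+v(n).
\]
\end{lemma}

\begin{proof}
In the coordinates $(Z_i,Z)$, the element $\partial Z$ is a unit multiple of the partial derivative of $P$ with respect to $Z_i$. This derivative is a unit multiple of $Z^p$ in $W[[Z,w]]$. On the $i$-th expansion, $\partial$ therefore acts as a unit times $Z^{p-1}z\,d/dz$. The first assertion follows.

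For the second, write
\[
\psi/\phi=c\,z^n\,\upsilon\,(1+\varepsilon),\qquad \upsilon\in1+z^{-1}\mathcal O[[1/z]],\quad\varepsilon\in\mathfrak m\mathcal O_{\mathcal E},
\]
with $c$ a scalar. The series $z\upsilon'/\upsilon$ has no constant term. Neither has $z\varepsilon'/(1+\varepsilon)$, since each $\varepsilon^q\varepsilon'$ is a derivative. Thus $z(\psi/\phi)'/(\psi/\phi)$ has constant term $n$, and its valuation is at most $v(n)$. Finally, $v_*(Z^{p-1})=r_1$.
\end{proof}

\section{Eigenforms of large weight}\label{sec:large}

Throughout this section and the next, suppose that Theorem~\ref{thm:uniform} fails for $p$. Proposition~\ref{prop:reduction} then gives a sequence of data $(k,\ell,f_0,f_1,g_0,g_1)$ satisfying \eqref{eq:local-product} and \eqref{eq:zeros}, with
\[
k\leq\ell,\qquad m=k+\ell\longrightarrow\infty.
\]
We suppress the index of the sequence, and take all limits along a fixed nonprincipal ultrafilter. Sequences which agree on a set in the ultrafilter are identified. Put
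\[
\kappa=\lim k/m,\qquad\kappa'=\lim\ell/m=1-\kappa\geq\tfrac12.
\]

\subsection{The limit ring}

We first construct a ring in which quantities that are exponentially small in $m$ become zero. Call a sequence $\phi$ in $\mathcal A$ \emph{admissible} if $p^{Cm}\phi\in\mathcal A^+$ for a fixed integer $C$, and $\lim v_*(\phi)/m\geq0$. Call it \emph{negligible} if, in addition, this limit is positive or infinite. Let $\mathcal D$ be the ring of admissible sequences modulo the negligible ones. It is an integral domain because $v_*$ is a valuation. Both $\partial$ and $\SL_2(\Fp)$ act on it.

The sequences of scalars give a subfield of $\mathcal D$. It is the residue field of a valuation ring in an ultrapower of $\Lb$, so it is algebraically closed. It contains $\Lb$ and has the cardinality of the continuum. We may therefore identify it with $\C$.

For an admissible sequence, concavity and the bound $v_{i,r}(\phi)\geq-Cm$ give
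\begin{equation}\label{eq:concavity}
v_{i,r}(\phi)\geq\frac r{r_0}\,v_*(\phi)-\Bigl(1-\frac r{r_0}\Bigr)Cm.
\end{equation}
Put $w_i(r)=\lim v_{i,r}(\phi)/m$. If $\phi$ is negligible, then $w_i$ is bounded below by a positive constant near $r_0$. Otherwise, \eqref{eq:subharmonic} and \eqref{eq:concavity} show that $w_i$ is a finite concave function with $w_i(r)=O(r_0-r)$. Near $r_0$ it depends only on the class of $\phi$ in $\mathcal D$. Define
\[
\deg_i\phi=w_i'(r_0-),\qquad\deg_i0=-\infty,
\]
where $w'(r-)$ and $w'(r+)$ denote one-sided derivatives. Nonzero constants have degree zero. The definitions, Lemma~\ref{lem:derivation} and \eqref{eq:subharmonic} give
\begin{gather}
\deg_i(\phi\psi)=\deg_i\phi+\deg_i\psi,\qquad\deg_i(\phi+\psi)\leq\max(\deg_i\phi,\deg_i\psi),\label{eq:deg1}\\
\deg_i\partial\phi\leq\deg_i\phi,\qquad\sum_i\deg_i\phi\geq0\quad(\phi\ne0).\label{eq:deg2}
\end{gather}
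The functions $\deg_i$ make every finite-dimensional subspace of $\mathcal D$ a filtered space.

\begin{proposition}\label{prop:wronskian}
Elements of $\mathcal D$ which are linearly independent over $\C$ have a nonzero Wronskian with respect to $\partial$. Every finite-dimensional subspace of $\mathcal D$ has nonnegative degree.
\end{proposition}

\begin{proof}
By the Wronskian criterion for differential fields \cite[Chapter~III]{Kaplansky}, the first assertion follows if the constants of the fraction field of $\mathcal D$ are $\C$. Suppose that $\phi\ne0$ and $\phi\,\partial\psi=\psi\,\partial\phi$ in $\mathcal D$, and choose representing sequences. Choose scalars $c$ so that the $0$-th expansion of $\chi=\psi-c\phi$ has no term of degree $n_0(\phi)$. Since $v(c)\geq v_*(\psi)-v_*(\phi)$, the sequence $c$ is admissible.

Suppose that $\chi$ is not negligible. By construction, $n=n_0(\chi)-n_0(\phi)\ne0$. Inequality \eqref{eq:concavity} bounds every $n_i(\phi)$ and $n_i(\chi)$ above by $O(m)$, and \eqref{eq:subharmonic} then bounds their absolute values by $O(m)$. Hence $v(n)=O(\log m)$. By Lemma~\ref{lem:derivation}, the sequence
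\[
\phi\,\partial\chi-\chi\,\partial\phi=\phi\,\partial\psi-\psi\,\partial\phi
\]
is not negligible, a contradiction. Thus $\psi=c\phi$ in $\mathcal D$.

Now let $\Delta\ne0$ be the Wronskian of a basis of a subspace $V$. A change of basis multiplies it by a nonzero constant. For each $i$, compute $\Delta$ in a basis adapted to $\deg_i$. Then \eqref{eq:deg1} and \eqref{eq:deg2} give $0\leq\sum_i\deg_i\Delta\leq\deg V$.
\end{proof}

\subsection{The span of the Hecke translates}

We now apply the Wronskian to one eigenpair at a time. Divide $f_0(a)$ by a scalar so that $v_*=0$. Do the same with the elements $d_i^kf_1(a_i)$, using one scalar for all $i$, as \eqref{eq:val-j} permits. From now on, denote their classes in $\mathcal D$ by $f$ and $\Phi_i$. Define $g$ and $\Psi_i$ in the same way from $(g_0,g_1)$, and put
\[
V_f=\operatorname{span}(f,\Phi_0,\dots,\Phi_p),\qquad V_g=\operatorname{span}(g,\Psi_0,\dots,\Psi_p).
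\]
After this scaling, the constants in the three Hecke relations have nonnegative valuation. Hence
\begin{equation}\label{eq:relations}
\sum_i\Phi_i\in\C f,\qquad\sum_i\Psi_i\in\C g,\qquad\sum_i\Phi_i\Psi_i\in\C fg.
\end{equation}

\begin{proposition}\label{prop:span}
The following statements hold, as do their analogues for $g$ and $\kappa'$.
\begin{enumerate}[(a)]
\item If $\kappa=0$, then every $\deg_i$ is nonpositive on $V_f$, and $\Phi_0\ne\Phi_1$.
\item If $\kappa>0$, then $f,\Phi_1,\dots,\Phi_p$ is a basis of $V_f$. There are $\alpha,\beta,\gamma$ satisfying \eqref{eq:slopes} such that, for $j\ne i$,
\begin{equation}\label{eq:degrees}
\deg_i\Phi_j=\alpha,\qquad\deg_if=\beta,\qquad\deg_i\Phi_i\leq\gamma.
\end{equation}
If $\beta>0$, then $\sum\Phi_i\ne0$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $e\in\Z/2\Z$, put $u_e=\lim u_{f_e}/m$, and put $N_f=\lim(N(f_0)+N(f_1))/m$. These limits are finite by \eqref{eq:zeros}. The $u_e$ are concave and nondecreasing, and all slopes of $u=u_0+u_1$ are at most $N_f$.

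First assume that $\kappa>0$. Lemma~\ref{lem:translates} gives \eqref{eq:degrees} with
\[
\alpha=\frac{\kappa+u_1'(r_1-)}p>0,\qquad\beta=u_0'(r_0-)\geq0,\qquad\gamma=-\kappa-u_1'(r_1+)<0.
\]
In particular $\Phi_0\ne\Phi_1$. By double transitivity, the vectors of sum zero form an irreducible representation of $\SL_2(\Fp)$ of dimension $p$. The equivariant map $(c_i)\mapsto\sum c_i\Phi_i$ is therefore injective on them. Its image does not contain the nonzero invariant $f$. With \eqref{eq:relations}, this shows that $f,\Phi_1,\dots,\Phi_p$ is a basis of $V_f$.

For $r_1\leq r\leq r_0$, define the concave functions
\[
q_e(r)=u_e(r)+\kappa(1-r)+u_{e+1}(1-r)+(p-1)\bigl(\kappa r/p+u_{e+1}(r/p)\bigr).
\]
Let $\Delta\in\mathcal A$ be the Wronskian of the unscaled elements $f_0(a)$ and $d_j^kf_1(a_j)$, $1\leq j\leq p$. By Proposition~\ref{prop:wronskian},
\[
\lim v_*(\Delta)/m=u_0(r_0)+p\bigl(\kappa r_1+u_1(r_1)\bigr)=q_0(r_0).
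\]
Since $T_kf_1\in\Lb f_0$, omitting any other index instead of $0$ changes $\Delta$ only by a sign. To estimate $v_{i,r}(\Delta)$, omit an index different from $i$. Lemmas~\ref{lem:translates} and~\ref{lem:derivation} give $\lim v_{i,r}(\Delta)/m\geq q_0(r)$ for every $i$. The same argument applies with $f_0$ and $f_1$ interchanged. By \eqref{eq:subharmonic}, we conclude that
\begin{equation}\label{eq:q}
q_e(r)\leq q_e(r_0)\qquad(r_1\leq r\leq r_0).
\end{equation}
Since $r_0+r_1=1$ and $r_0/p=r_1$, adding the two inequalities at $r=r_1$ gives
\begin{equation}\label{eq:sharp}
\begin{aligned}
0\leq\sum_e\bigl(q_e(r_0)-q_e(r_1)\bigr)
&=(p-1)\bigl(u(r_1)-u(r_1/p)\bigr)-2\kappa(r_1-r_1/p)\\
&\leq(r_1-r_1/p)\bigl((p-1)N_f-2\kappa\bigr).
\end{aligned}
\end{equation}
Thus $N_f\geq2\kappa/(p-1)$. This inequality is trivial for $\kappa=0$. In the same way $N_g\geq2\kappa'/(p-1)$. On the other hand, \eqref{eq:zeros} says that $N_f+N_g\leq2/(p-1)$. In all cases, therefore,
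\begin{equation}\label{eq:equality}
N_f=\frac{2\kappa}{p-1},\qquad N_g=\frac{2\kappa'}{p-1}.
\end{equation}

We can now finish (b). By \eqref{eq:q}--\eqref{eq:equality}, we have $q_0(r_1)=q_0(r_0)$. Concavity and \eqref{eq:q} then force $q_0$ to be constant. Its left derivative at $r_0$ is $\beta+\gamma+(p-1)\alpha$, so this number is zero. If $\sum\Phi_i\ne0$, then $f$ is a multiple of this sum, and $\beta\leq\alpha$. If $\sum\Phi_i=0$, then any $p$ of the $\Phi_j$ form a basis of their span. This span has degree at most
\[
(p+1)\bigl((p-1)\alpha+\gamma\bigr)=-(p+1)\beta,
\]
so Proposition~\ref{prop:wronskian} gives $\beta=0$. This proves (b).

Finally, suppose that $\kappa=0$. Then $N_f=0$ by \eqref{eq:equality}. The scalars used to define $f$ and $\Phi_j$ thus have valuation $o(m)$. The unscaled elements lie in $\mathcal A^+$, so $f$ and the $\Phi_j$ have nonpositive degrees. The right-hand side of \eqref{eq:separation} is $o(m)$, so $\Phi_0\ne\Phi_1$.
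\end{proof}

\section{Products of two eigenforms}\label{sec:products}

We now show that the last relation in \eqref{eq:relations} is impossible. We first study all bilinear relations between $V_f$ and $V_g$, and then separate the cases $\kappa=0$ and $\kappa>0$. Objects attached to $g$ carry a prime.

\subsection{The kernel of multiplication}

If $\kappa=0$, filter $V_f$ by $\delta_i=0$ on nonzero vectors. If $\kappa>0$, let $\delta_i$ equal $\gamma$ on the nonzero multiples of $\Phi_i$, equal $\beta$ on the rest of $\operatorname{span}(\Phi_i,f)$, and equal $\alpha$ elsewhere. By Proposition~\ref{prop:span}, we have $\deg_i\leq\delta_i$, and $V_f$ has degree zero for the $\delta_i$.

Put $H_f=\C f$ if $\kappa>0$ and $\beta=0$, and $H_f=0$ otherwise. Let $\overline V_f=V_f/H_f$. The space $H_f$ is unitary with zero operators, and so is $\overline V_f$ when $\kappa=0$. When $\kappa>0$, the assignment $\Phi_i\mapsto e_i$ identifies $\overline V_f$ with the model $\C^{p+1}$ of Lemma~\ref{lem:model} if $\beta>0$, and with its stable subspace $t^\perp$ if $\beta=0$. It sends $f$ to a multiple of $t$, which is zero in the second case. Thus $\overline V_f$ is always unitary. We make the same definitions for $g$, recalling that $\kappa'>0$.

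Put
\[
V=V_f\otimes V_g,\qquad\overline V=\overline V_f\otimes\overline V_g,\qquad C_i=M_i\otimes1+1\otimes M_i'.
\]
Let $S$ be the kernel of the multiplication map $V\to\mathcal D$, and let $\overline S$ be its image in $\overline V$.

\begin{lemma}\label{lem:kernel}
The space $S$ contains no nonzero pure tensor. The space $\overline S$ is stable under each $C_i$ and orthogonal to its lowest eigenspace.
\end{lemma}

\begin{proof}
The first assertion holds because $\mathcal D$ is a domain. By \eqref{eq:deg1}, multiplication does not increase the filtrations. Hence $\deg(V/S)\geq0$ by Proposition~\ref{prop:wronskian}. Since $\deg V=0$, we obtain $\deg S\leq0$.

Let $H$ be the kernel of $V\to\overline V$. It has a chain of subspaces with successive quotients
\[
H_f\otimes H_g,\qquad H_f\otimes\overline V_g,\qquad\overline V_f\otimes H_g.
\]
These quotients and $\overline V$ inherit their tensor product filtrations, as one sees from adapted bases of $V_f$ and $V_g$ containing $f$ and $g$. All four are unitary. By Lemma~\ref{lem:unitary} and \eqref{eq:extension}, every subspace of $H$ has nonnegative degree, and
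\[
0\geq\deg S\geq\deg(S\cap H)+\deg\overline S\geq0.
\]
Thus $\deg\overline S=0$, and $\overline S$ is stable under the $C_i$.

Suppose that $\overline S$ is not orthogonal to the lowest eigenspace of $C_i$. By stability, it contains a nonzero vector of this eigenspace. Equality holds in \eqref{eq:extension}, so this vector lifts to $S$ with the same value of $\delta_i$. That value is the least one taken on $V\smallsetminus\{0\}$. The lift therefore lies in $V_f\otimes\Psi_i$ and is a pure tensor, a contradiction.
\end{proof}

By \eqref{eq:relations}, there is $c\in\C$ such that
\begin{equation}\label{eq:R}
R=\sum_j\Phi_j\otimes\Psi_j-c\,f\otimes g\in S.
\end{equation}
Let $\overline R$ be its image in $\overline S$.

\subsection{Weights of different orders}

We begin with the case in which one weight is negligible compared with the other.

\begin{proposition}\label{prop:unbalanced}
The case $\kappa=0$ does not occur.
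\end{proposition}

\begin{proof}
The lowest eigenspace of $C_i$ is $V_f\otimes e_i'$. By Lemma~\ref{lem:kernel}, pairing the second factor of $\overline R$ with $e_i'$ gives zero. For $j\ne i$, the inner product $\langle e_j',e_i'\rangle$ is a constant $\rho<1$, and $\langle t,e_i'\rangle$ is independent of $i$. Hence
\[
(1-\rho)\Phi_i+\rho\sum_j\Phi_j=c'f
\]
with $c'$ independent of $i$. It follows that $\Phi_0=\Phi_1$, contrary to Proposition~\ref{prop:span}(a).
\end{proof}

\subsection{Comparable weights}

In the remaining case, both factors are described by Lemma~\ref{lem:model}.

\begin{proposition}\label{prop:balanced}
The case $\kappa>0$ does not occur.
\end{proposition}

\begin{proof}
We have $\sum s_j=0$. Moreover, $\sum s_j\otimes s_j$ is $(p+1)/p$ times the sum of $x\otimes x$ over any real orthonormal basis of $t^\perp$. Fix $i$. Then $\overline R$ is a nonzero multiple of
\begin{equation}\label{eq:Rbar}
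J_i+s_i\otimes s_i+b\,t\otimes t,
\end{equation}
where $b\in\C$ and $J_i$ lies in the tensor square of $\{s_i,t\}^\perp$.

The lowest eigenspace of $C_i$ is spanned by $e_i\otimes e_i'$. By Lemma~\ref{lem:kernel}, its coefficient in \eqref{eq:Rbar} vanishes:
\[
\cos\theta\cos\theta'+b\sin\theta\sin\theta'=0.
\]
Hence $\theta,\theta'>0$. Thus $\beta,\beta'>0$, so that $\overline V=V$ and $\overline S=S$. The coefficient of $\hat e_i\otimes\hat e_i'$ is then
\[
\sin\theta\sin\theta'+b\cos\theta\cos\theta'=\sin\theta\sin\theta'\,(1-\cot^2\theta\cot^2\theta').
\]
It is nonzero, because $\theta,\theta'<\pi/4$.

First suppose that $\beta+\beta'<\alpha+\alpha'$. The vector $\hat e_i\otimes\hat e_i'$ has eigenvalue $\beta+\beta'$ under $C_i$. The other terms of \eqref{eq:Rbar} have eigenvalues $\alpha+\alpha'$, $\beta+\gamma'$ and $\gamma+\beta'$, all different from it. Since $S$ is stable under $C_i$, it contains the pure tensor $\hat e_i\otimes\hat e_i'$. This contradicts Lemma~\ref{lem:kernel}.

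Finally, suppose that $\beta=\alpha$ and $\beta'=\alpha'$. By Lemma~\ref{lem:model}, the $\Phi_j$ and the $\Psi_j$ are orthonormal bases, in which all the operators are diagonal. The tensor $f\otimes g$ is a multiple of $\sum_{i,j}\Phi_i\otimes\Psi_j$, and $R$ is orthogonal to each $\Phi_i\otimes\Psi_i$. Hence \eqref{eq:R} reads
\[
R=-\sum_{i\ne j}\Phi_i\otimes\Psi_j.
\]
For $i\ne j$, the operator $(C_i-\alpha-\alpha')(C_j-\alpha-\alpha')$ multiplies $\Phi_i\otimes\Psi_j$ and $\Phi_j\otimes\Psi_i$ by $(\alpha-\gamma)(\alpha'-\gamma')\ne0$, and kills all other terms. Therefore
\[
\Phi_i\Psi_j+\Phi_j\Psi_i=0\qquad(i\ne j).
\]
The three nonzero elements $\Phi_i/\Psi_i$, $i=0,1,2$, of the fraction field of $\mathcal D$ are thus pairwise opposite. This is impossible in characteristic zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
If no constant $K(p)$ existed, Proposition~\ref{prop:reduction} would give the sequence considered in Section~\ref{sec:large}. Propositions~\ref{prop:unbalanced} and~\ref{prop:balanced} exclude every value of $\kappa$.
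\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Choose one good prime $\pp\mid p$ for $X$. By Theorem~\ref{thm:uniform}, all three weights in an identity are at most $K(p)$. The forms of these weights span a finite-dimensional space, which carries finitely many systems of eigenvalues. A newform is determined up to a scalar by its system.
\end{proof}

\section{Central values of triple product $L$-functions}\label{sec:central}

The application uses the theorem of Harris and Kudla \cite{HK}. Let $\pi_1,\pi_2,\pi_3$ be cuspidal representations of $\GL_2$ whose central characters have trivial product. Their theorem states that $L(1/2,\pi_1\times\pi_2\times\pi_3)\ne0$ if and only if, on some quaternion algebra, the integral of a product of three vectors from their Jacquet--Langlands transfers is nonzero.

\begin{proof}[Proof of Theorem~\ref{thm:central}]
The forms of weight $k+\ell$ and level $\Gamma_1(N)$ with the character of $fg$ are an orthogonal sum of Hecke eigenspaces. By strong multiplicity one, these eigenspaces belong to distinct irreducible automorphic representations of $B^\times$. Since the weights are positive, these representations, as well as $\pi_f$ and $\pi_g$, are infinite-dimensional. They therefore transfer to cuspidal representations of $\GL_2$.

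By Theorem~\ref{thm:uniform}, the product $fg$ has nonzero components $h_1$ and $h_2$ in two different eigenspaces. For $n=1,2$, we have $\langle fg,h_n\rangle=\langle h_n,h_n\rangle\ne0$. This pairing is the integral of a product of vectors in $\pi_f$, $\pi_g$ and $\widetilde\pi_{h_n}$. Hence both central values are nonzero.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} W.~D. Brownawell and D.~W. Masser, Vanishing sums in function fields, \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{100} (1986), 427--434.

\bibitem{Buzzard} K.~Buzzard, Integral models of certain Shimura curves, \emph{Duke Math. J.} \textbf{87} (1997), 591--612.

\bibitem{Carayol1} H.~Carayol, Sur la mauvaise r\'eduction des courbes de Shimura, \emph{Compositio Math.} \textbf{59} (1986), 151--230.

\bibitem{Carayol2} H.~Carayol, Sur les repr\'esentations $\ell$-adiques associ\'ees aux formes modulaires de Hilbert, \emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{19} (1986), 409--468.

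\bibitem{Cartan} H.~Cartan, Sur les z\'eros des combinaisons lin\'eaires de $p$ fonctions holomorphes donn\'ees, \emph{Mathematica (Cluj)} \textbf{7} (1933), 5--31.

\bibitem{Drinfeld} V.~G. Drinfeld, Elliptic modules, \emph{Math. USSR-Sb.} \textbf{23} (1974), 561--592.

\bibitem{Duke} W.~Duke, When is the product of two Hecke eigenforms an eigenform?, in \emph{Number Theory in Progress}, Vol.~2, de Gruyter, 1999, 737--741.

\bibitem{Emmons} B.~A. Emmons, Products of Hecke eigenforms, \emph{J. Number Theory} \textbf{115} (2005), 381--393.

\bibitem{FW} G.~Faltings and G.~W\"ustholz, Diophantine approximations on projective spaces, \emph{Invent. Math.} \textbf{116} (1994), 109--138.

\bibitem{Ghate00} E.~Ghate, On monomial relations between Eisenstein series, \emph{J. Ramanujan Math. Soc.} \textbf{15} (2000), 71--79.

\bibitem{Ghate02} E.~Ghate, On products of eigenforms, \emph{Acta Arith.} \textbf{102} (2002), 27--44.

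\bibitem{HQZ} Z.~Hao, C.~Qin and Y.~Zhou, Explicit Hecke eigenform product identities for Hilbert modular forms, arXiv:2508.03071.

\bibitem{HK} M.~Harris and S.~S. Kudla, On a conjecture of Jacquet, in \emph{Contributions to Automorphic Forms, Geometry, and Number Theory}, Johns Hopkins Univ. Press, 2004, 355--371.

\bibitem{Jarvis} F.~Jarvis, Mazur's principle for totally real fields of odd degree, \emph{Compositio Math.} \textbf{116} (1999), 39--79.

\bibitem{Johnson} M.~L. Johnson, Hecke eigenforms as products of eigenforms, \emph{J. Number Theory} \textbf{133} (2013), 2339--2362.

\bibitem{JZ} K.~Joshi and Y.~Zhang, Eigenform product identities for Hilbert modular forms, \emph{Math. Z.} \textbf{293} (2019), 1161--1179.

\bibitem{Kaplansky} I.~Kaplansky, \emph{An Introduction to Differential Algebra}, Hermann, 1957.

\bibitem{Katz} N.~M. Katz, $p$-adic properties of modular schemes and modular forms, in \emph{Modular Functions of One Variable III}, Lecture Notes in Math. 350, Springer, 1973, 69--190.

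\bibitem{KM} N.~M. Katz and B.~Mazur, \emph{Arithmetic Moduli of Elliptic Curves}, Ann. of Math. Stud. 108, Princeton Univ. Press, 1985.

\bibitem{Klyachko} A.~A. Klyachko, Stable bundles, representation theory and Hermitian operators, \emph{Selecta Math.} \textbf{4} (1998), 419--445.

\bibitem{Li} J.~Li, Rankin--Cohen pairings and Hilbert Hecke eigenform product identities, arXiv:2609.28315.

\bibitem{Lubin} J.~Lubin, Finite subgroups and isogenies of one-parameter formal Lie groups, \emph{Ann. of Math.} \textbf{85} (1967), 296--302.

\bibitem{LT} J.~Lubin and J.~Tate, Formal moduli for one-parameter formal Lie groups, \emph{Bull. Soc. Math. France} \textbf{94} (1966), 49--59.

\bibitem{Totaro} B.~Totaro, Tensor products of semistables are semistable, in \emph{Geometry and Analysis on Complex Manifolds}, World Scientific, 1994, 242--250.

\bibitem{Yoshida} T.~Yoshida, On non-abelian Lubin--Tate theory via vanishing cycles, \emph{Adv. Stud. Pure Math.} \textbf{58} (2010), 361--402.

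\bibitem{YZ} Y.~You and Y.~Zhang, Finiteness of Hilbert eigenform product identities, \emph{Proc. Amer. Math. Soc.} \textbf{149} (2021), 573--581.

\end{thebibliography}

\end{document}
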